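\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bU}{\mathbb U}
\newcommand{\ud}{{\mathbb U(d)}}
\newcommand{\sud}{{\mathbb{SU}(d)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wa}{\widehat}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mT}{\mathcal T}
\newcommand{\SUE}{{\mathbf{SU}\mE}}
\newcommand{\soro}{\mO_{\rho,\eps}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
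\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Endomorphisms with finite statistics\\and\\groupoid duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Doplicher--Roberts duality to symmetric tensor $C^*$-categories with an arbitrary unit, assuming neither conjugates nor local triviality. Such a category embeds fully in the dual of a graded compact groupoid if and only if it has finite statistics. The groupoid, when it acts faithfully, is unique up to Morita equivalence. For an endomorphism of dimension $d\geq2$, this gives a complete classification of the categories of symmetry intertwiners by graded compact $\ud$-spaces, all of which occur. Vasselli's weakly special endomorphisms correspond to the ungraded spaces with stabilizers in $\sud$.

\bigskip
\noindent{\em AMS Subj. Class.:} 46L05, 22D35, 22A22.

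\noindent{\em Keywords:} Tensor $C^*$-categories; Left inverses; Compact groupoids.
\end{abstract}

\section{Introduction.}

Consider a unital endomorphism $\rho$ of a unital $C^*$-algebra $\mA$, and write $(\rho^r,\rho^s)$ for the space of those $t\in\mA$ with $t\rho^r(a)=\rho^s(a)t$, $a\in\mA$. A {\em weak permutation symmetry} is a unitary representation $\eps$ of $\bP_\infty=\bigcup_n\bP_n$ in $\mA$ which maps $\bP_n$ into $(\rho^n,\rho^n)$ and turns the shift of permutations into $\rho$. Let $\eps(r,s)$ denote the image of the exchange of two blocks of lengths $r,s$. The {\em symmetry intertwiners}
\[
(\rho^r,\rho^s)_\eps:=\{t\in(\rho^r,\rho^s):\eps(s,1)t=\rho(t)\eps(r,1)\}
\]
are the arrows of a symmetric tensor $C^*$-category $\wa\rho_\eps$, whose objects are labelled by $\bN$ (\cite[Lemma 4.2]{V1}). It lies in the category $\wa\rho$ of all the intertwiners, and generates a $C^*$-algebra $\soro\subseteq\mA$. The algebra $(\iota,\iota)_\eps=C(X^\rho)$ consists of the central elements fixed by $\rho$.

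\begin{defn}[\cite{V1}]
\label{def_ws}
$\rho$ is {\bf weakly special} of rank $d\geq2$ if $(\iota,\rho^d)_\eps$ contains a Hilbert $C(X^\rho)$-module $\mR$, isomorphic to the module of sections of a line bundle, such that
\begin{equation}
\label{scp}
R^*\rho(R')=(-1)^{d-1}d^{-1}R^*R'\quad(R,R'\in\mR),\qquad \mR\mR^*=C(X^\rho)P_d .
\end{equation}
Here $P_d$ is the antisymmetrizer. The Chern class of the line bundle is denoted by $c_1(\rho)$.
\end{defn}

This is a twisted form of the special conjugate property, which for trivial centre led Doplicher and Roberts to a compact group $G\subseteq\sud$ (\cite{DR89A}). Vasselli's main result \cite[Thm.5.1]{V1} has two parts. A weakly special $\rho$ carries a dual action $\wa{\SUE}\to\wa\rho$ for every rank $d$ bundle $\mE\to X^\rho$ with $c_1(\mE)=c_1(\rho)$. Moreover, $\soro$ is a continuous bundle whose fibres are fixed-point algebras $\mO_{G^x}$ of the Cuntz algebra, with $G^x\subseteq\sud$. The proof describes $\wa\rho_\eps$ by equivariant maps on the spectrum of the centre of a crossed product, which depends on $\mE$.

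Later work looked for a group bundle over $X^\rho$ dual to $\rho$. In \cite{V4} the extensions of $\mA$ that yield such a bundle are parametrized by the sections of the above spectrum; they need not exist, nor be unique. Categories with conjugates are continuous bundles of categories with simple unit (\cite{V2,Zit}). The {\em locally trivial} ones with fibre the dual of a compact Lie group are classified by principal bundles (\cite{V2}), and their embeddings into vector bundles are studied in \cite{V3}. A duality with groupoids is raised as a possibility in \cite[\S1]{V2}, and discussed in \cite{Mug}. Tannaka theorems such as \cite{Tre} recover a groupoid which is given in advance, using its forgetful functor.

We prove an abstract duality theorem under the following hypothesis, which turns out to be necessary as well as sufficient. It is an unnormalized form of the notions of left inverse and finite statistics of \cite{DHR,LR}. Let $\mT$ be a symmetric tensor $C^*$-category with subobjects and direct sums; $(\alpha,\beta)$ is the space of arrows from $\alpha$ to $\beta$.

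\begin{defn}[Finite statistics]
\label{def_fs}
A {\bf slice} of type $(\alpha,\beta)$ is a family of linear maps $\varphi:(\alpha\gamma,\beta\nu)\to(\gamma,\nu)$, one for each pair of objects $\gamma,\nu$, such that
\begin{equation}
\label{slice}
\varphi\big((1_\beta\otimes b)\,t\,(1_\alpha\otimes a)\big)=b\,\varphi(t)\,a,\qquad
\varphi(t\otimes1)=\varphi(t)\otimes1 .
\end{equation}
Its {\bf symbol} is $\lambda(\varphi):=\varphi(\eps(\alpha,\beta))\in(\beta,\alpha)$. A slice of type $(\alpha,\alpha)$ is {\bf positive} if it is so on each $(\alpha\gamma,\alpha\gamma)$. The object $\alpha$ has {\bf finite statistics} if it has a positive slice with invertible symbol, and $\mT$ has finite statistics if all its objects do.
\end{defn}

The sections are arranged in the following way.

\medskip
In Section \ref{sec_fs} we show that finite statistics yields a canonical grading and canonical partial traces. The key point is that a slice is determined by its symbol.

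\medskip
In Section \ref{sec_dual} we prove that $\mT$ has a dual compact groupoid exactly when it has finite statistics, and that this groupoid is unique up to Morita equivalence (Thm.\ref{thm_dual}). There is no restriction on the spectrum of $(\iota,\iota)$ or on the number of generators, and Fermi statistics is allowed. Categories with conjugates are thereby completely classified (Cor.\ref{cor_bij}).

\medskip
The improvement of \cite[Thm.5.1]{V1} is in Section \ref{sec_end} (Thm.\ref{thm_main}). The special conjugate property is replaced by finite statistics. The bundle $\mE$ and the family $\{G^x\}$ are replaced by a single canonical $\ud$-space, which determines $\wa\rho_\eps$ and $\soro$ globally and is a complete invariant of $\wa\rho_\eps$. We find the range of this invariant, and the part of the range occupied by weakly special endomorphisms. We also show that group bundles cannot replace groupoids, even locally (Prop.\ref{prop_poly}).

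\medskip
Several ideas are borrowed. The space of framed fibre functors comes from Tannakian theory (\cite{Del}), and the use of frame bundles to produce a global quotient is familiar for stacks (\cite{Tot}). An algebraic counterpart of Prop.\ref{prop_full} for one generator, with the partial traces given as part of the data, is due to Derksen and Makam (\cite{DM}); it extends Procesi's theorem on Cayley--Hamilton algebras. The Doplicher--Roberts theorem for a simple unit is used, not reproved.

\section{Keywords.}

\subsection{Some definitions and references.}
\label{sec_ref}

Tensor categories are essentially small and treated as strict. Tensor functors are $*$-functors with unitary constraints, which we suppress. We put $(\iota,\iota)=C(X)$, so that all spaces of arrows are $C(X)$-modules and slices are $C(X)$-linear. We shall use the following three results.

\medskip
\noindent{\bf (DR)} \cite[Thm.6.1]{DR89}. Consider a symmetric tensor $C^*$-category with subobjects, direct sums and $(\iota,\iota)=\bC$. Suppose that for every object the conjugate equations have a solution of the form $R$, $\bar R=\eps(\bar\alpha,\alpha)R$. Then there is a symmetric tensor functor from this category to finite-dimensional Hilbert spaces.

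\medskip
\noindent{\bf (JSV)} \cite{JSV}. A {\em trace} on a linear symmetric tensor category $\mathcal S$ is a family of slices $\Tr_\alpha$, of type $(\alpha,\alpha)$ and symbol $1_\alpha$, such that
\begin{equation}
\label{trace}
\Tr_\iota=\mathrm{id},\quad
\Tr_{\alpha\beta}=\Tr_\beta\circ\Tr_\alpha,\quad
\Tr_\alpha((b\otimes1)t)=\Tr_\beta(t(b\otimes1))
\end{equation}
for $b\in(\beta,\alpha)$, $t\in(\alpha\gamma,\beta\nu)$. A trace yields a symmetric tensor category with duals $\Int\mathcal S$. Its objects are pairs $[\alpha,\alpha']$, and the arrows $[\alpha,\alpha']\to[\beta,\beta']$ are the elements of $(\alpha\beta',\beta\alpha')$. Two arrows are composed at $[\beta,\beta']$ by joining, with the trace, their $\beta$-legs and their $\beta'$-legs. The tensor product is that of $\mathcal S$ up to permutations of legs. The dual of $[\alpha,\alpha']$ is $[\alpha',\alpha]$. Identities, symmetries, evaluations and coevaluations are the permutations which join corresponding legs. The functor $\alpha\mapsto[\alpha,\iota]$ is symmetric, full and faithful, and takes $\Tr$ to the trace defined by the duals.

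\medskip
\noindent{\bf (PW)} Let $K=\prod_{i\in I}\bU(d_i)$ and $H_i=\bC^{d_i}$. For a word $w$ in $I$, let $H_w$ be the corresponding tensor product and $g_w$ the action on it of $g\in K$. By the Peter--Weyl theorem, each irreducible representation of $K$ occurs in some operator space $(H_v,H_w)$. Hence the continuous equivariant maps into these spaces separate the points of any compact $K$-space. For the space $K/L$, $L$ a closed subgroup, this says that an element fixing the $L$-invariants of all the $(H_v,H_w)$ belongs to $L$.

\subsection{Compact groupoids.}

A {\em compact groupoid} is a topological groupoid $\mG\rightrightarrows Y$ which is compact Hausdorff and has open source and range maps $\mathsf s,\mathsf r$. Its orbit space $Y/\mG$ is compact Hausdorff. We write $\mG_y$ for the isotropy groups. A {\em grading} is a continuous map $y\mapsto k(y)\in\mG_y$ with $k(y)^2=1$ and $g\,k(\mathsf sg)=k(\mathsf rg)\,g$.

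We denote by $\Rep(\mG,k)$ the category of Hermitian vector bundles on $Y$ with a continuous unitary $\mG$-action. Its symmetry is the flip, with a minus sign on pairs of vectors on which $k$ acts as $-1$. This category has conjugates.

No Haar system is assumed. In place of averaging we use the usual fixed-point argument for convex sets in Hilbert space.

\begin{lem}
\label{lem_ext}
Let $V$ be a representation of $\mG$. Every $\mG_y$-invariant vector $v\in V_y$ is the value at $y$ of an invariant continuous section.
\end{lem}

\begin{proof}
The orbit of $y$ is closed, and is a quotient of the compact space $\mathsf s^{-1}(y)$. So $\mathsf rg\mapsto gv$ is a continuous section over the orbit; extend it to a continuous section $\xi$ over $Y$. Let $C(z)\subset V_z$ be the convex hull of the compact set $\{g\xi(\mathsf sg):\mathsf rg=z\}$. As $\mathsf r$ is both closed and open, $z\mapsto C(z)$ is continuous for the Hausdorff metric in any unitary local chart. Hence the point of least norm of $C(z)$ depends continuously on $z$. This section is invariant because $gC(\mathsf sg)=C(\mathsf rg)$, and $C(y)=\{v\}$.
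\end{proof}

A {\em Morita equivalence} (\cite{MRW}) between $(\mG,k)$ and $(\mG',k')$ is a compact Hausdorff space $Z$ with commuting free actions of $\mG$ and $\mG'$, whose anchor maps induce homeomorphisms $Z/\mG'\simeq Y$ and $Z/\mG\simeq Y'$. We require that $k$ and $k'$ act on $Z$ in the same way.

In this situation $\Rep(\mG,k)\simeq\Rep(\mG',k')$. Indeed, pullback identifies each of them with the category of bundles on $Z$ carrying commuting actions of both groupoids. Such a bundle descends to either quotient because Lemma \ref{lem_ext}, applied to a free action, provides invariant local frames.

\section{Finite Statistics and Traces.}
\label{sec_fs}

\subsection{Basic properties.}

\begin{lem}
\label{lem_rules}
Let $\varphi$ be a slice of type $(\alpha,\beta)$.
\begin{enumerate}
\item For $a\in(\alpha,\alpha')$ and $b\in(\beta',\beta)$, the map $t\mapsto\varphi((b\otimes1)t(a\otimes1))$ is a slice of type $(\alpha',\beta')$ with symbol $a\lambda(\varphi)b$.
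\item If $u\in(\alpha\gamma\beta\nu,\beta\gamma\alpha\nu)$ exchanges $\alpha$ and $\beta$, then $\varphi(u)=1_\gamma\otimes\lambda(\varphi)\otimes1_\nu$.
\item If $\beta=\alpha$ and $\varphi'$ has type $(\gamma,\gamma)$, then $\varphi'\circ\varphi$ has type $(\alpha\gamma,\alpha\gamma)$ and symbol $\lambda(\varphi)\otimes\lambda(\varphi')$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first two points, apply (\ref{slice}) to the identities
\begin{gather*}
(b\otimes1)\eps(\alpha',\beta')(a\otimes1)=(1\otimes a)\eps(\alpha,\beta)(1\otimes b),\\
u=(1_\beta\otimes\eps(\alpha,\gamma)\otimes1_\nu)(\eps(\alpha,\beta)\otimes1_{\gamma\nu})(1_\alpha\otimes\eps(\gamma,\beta)\otimes1_\nu).
\end{gather*}
For the third, write $\eps(\alpha\gamma,\alpha\gamma)$ as the exchange of the two $\alpha$'s times the exchange of the two $\gamma$'s, and use the second point twice.
\end{proof}

We call $\alpha$ {\em even} (resp. {\em odd}) if it has a positive slice $\tau$ with symbol $\varsigma1_\alpha$, where $\varsigma=1$ (resp. $\varsigma=-1$). We then denote by $Q_n\in(\alpha^n,\alpha^n)$ the antisymmetrizer (resp. the symmetrizer), with $Q_0=1_\iota$.

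For $t\in(\alpha\gamma,\beta\nu)$, we write $t_j$ for the arrow with source $\alpha\cdots\alpha\gamma$ in which $t$ acts on the factor $\alpha$ numbered $j$ and on $\gamma$. It is obtained from $t\otimes1$ by permuting factors. The first two points of the next lemma adapt arguments of \cite{DHR}.

\begin{lem}
\label{lem_pure}
Let $\alpha$ be even or odd, and put $d:=\tau(1_\alpha)\in C(X)$, $N:=1+\|d\|$.
\begin{enumerate}
\item $a\leq N\tau(a)\otimes1_\alpha$ for every positive $a\in(\alpha,\alpha)$.
\item $d$ takes values in $\bN$. If $\chi_n\in C(X)$ is the characteristic function of $\{d=n\}$, then $\chi_nQ_{n+1}=0$.
\item Let $\varphi$ be a slice of type $(\alpha,\beta)$, $t\in(\alpha\gamma,\beta\nu)$ and $t':=(\lambda(\varphi)\otimes1_\nu)t$. Then
\begin{equation}
\label{det}
\chi_n\,Q_n\otimes\varphi(t)=\varsigma\chi_n\sum_{j=1}^nt'_j\,(Q_n\otimes1_\gamma).
\end{equation}
In particular, $\varphi$ is determined by its symbol.
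\end{enumerate}
\end{lem}

\begin{proof}
With $y:=(1\otimes a^{1/2})(\eps(\alpha,\alpha)-\varsigma N^{-1})$ we have
\[
0\leq\tau(y^*y)=\tau(a)\otimes1-2N^{-1}a+N^{-2}d\,a\leq\tau(a)\otimes1-N^{-1}a .
\]
This is the first point. By Lemma \ref{lem_rules} it also applies to $\alpha^n$ and $\tau^n$, so $\tau^n$ is faithful on $(\alpha^n,\alpha^n)$.

Number the factors of $\alpha^{n+1}$ by $0,\dots,n$, and let $u_j$ exchange the factors $0$ and $j$. The decomposition of $\bP_{n+1}$ into cosets of $\bP_n$ gives
\[
(n+1)Q_{n+1}=\Big(1-\varsigma\sum_{j=1}^nu_j\Big)(1_\alpha\otimes Q_n).
\]
By (\ref{slice}), $\varphi(t_0)=1_{\alpha^n}\otimes\varphi(t)$. Moreover $t_0u_j=u_jt_j$, and $t_j$ does not involve the factor $0$. So Lemma \ref{lem_rules}(2) gives $\varphi(t_0u_j)=t'_j$. Therefore
\begin{equation}
\label{rec}
(n+1)\,\varphi\big(t_0(Q_{n+1}\otimes1_\gamma)\big)=Q_n\otimes\varphi(t)-\varsigma\sum_{j=1}^nt'_j(Q_n\otimes1_\gamma).
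\end{equation}
For $\varphi=\tau$ and $t=1_\alpha$ this reads $(n+1)\tau(Q_{n+1})=(d-n)Q_n$, whence $\tau^n(Q_n)=\binom dn$. All these functions are nonnegative, which forces $d(x)\in\bN$ for every $x$. Since $\tau^{n+1}(\chi_nQ_{n+1})=0$, faithfulness gives the second point.

Multiplying (\ref{rec}) by $\chi_n$ we obtain (\ref{det}). Finally, $\tau^n$ maps the left side of (\ref{det}) to $\chi_n\varphi(t)$, and finitely many $\chi_n$ add up to $1$.
\end{proof}

\begin{prop}
\label{prop_fs}
An object has finite statistics if and only if it is the direct sum of an even and an odd object. There are no nonzero arrows between even and odd objects. Finite statistics is preserved by direct sums, subobjects and tensor products.
\end{prop}

\begin{proof}
By Lemma \ref{lem_rules}(1), the even objects are closed under direct sums and subobjects, and so are the odd ones. By Lemma \ref{lem_rules}(3), the signs $\varsigma$ multiply under tensor products.

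The sum of an even and an odd object has a positive slice with symbol $1\oplus(-1)$. Conversely, let $\varphi$ be a positive slice with invertible symbol $\lambda$. Since $\eps(\alpha,\alpha)$ is selfadjoint, so is $\lambda$. Choose isometries $v_\pm\in(\alpha_\pm,\alpha)$ onto its positive and negative spectral projections, and put $b_\pm:=|\lambda|^{-1/2}v_\pm$. The positive slices $t\mapsto\varphi((b_\pm\otimes1)t(b_\pm^*\otimes1))$ have symbols $\pm1$.

Let $\alpha$ be even and $\beta$ odd, with slices $\tau,\tau'$, and let $b\in(\beta,\alpha)$. The slices $t\mapsto\tau((b\otimes1)t)$ and $t\mapsto-\tau'(t(b\otimes1))$ have type $(\alpha,\beta)$ and symbol $b$, so they coincide. Taking $t=b^*$ we find $0\leq\tau(bb^*)=-\tau'(b^*b)\leq0$, and thus $b=0$. In particular every projection on $\alpha_+\oplus\alpha_-$ is diagonal, and the last assertion follows.
\end{proof}

\subsection{The canonical trace.}

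Suppose that $\mT$ has finite statistics. Let $\kappa_\alpha$ be $1$ on the even part of $\alpha$ and $-1$ on the odd part. By Prop.\ref{prop_fs}, $\kappa$ is well defined and natural, and $\kappa_{\alpha\beta}=\kappa_\alpha\otimes\kappa_\beta$. As in \cite[\S7]{DR89}, we obtain a second symmetry
\[
\eps^+(\alpha,\beta):=\tfrac12\,\eps(\alpha,\beta)\,(1+\kappa_\alpha\otimes1+1\otimes\kappa_\beta-\kappa_\alpha\otimes\kappa_\beta).
\]

\begin{cor}
\label{cor_tr}
In $(\mT,\eps^+)$, each object $\alpha$ has a unique slice $\Tr_\alpha$ with symbol $1_\alpha$. These slices are positive, bounded and $*$-preserving, and they form a trace.
\end{cor}

\begin{proof}
On odd objects $\eps^+(\alpha,\alpha)=-\eps(\alpha,\alpha)$, so every object is even for $\eps^+$. This gives existence and positivity, and Lemma \ref{lem_pure} gives uniqueness. Positive maps are bounded and $*$-preserving, and $(\alpha\gamma,\alpha\nu)$ is a corner of the $C^*$-algebra of $\alpha(\gamma\oplus\nu)$. In each identity of (\ref{trace}), the two sides are slices with the same symbol by Lemma \ref{lem_rules}, so they are equal.
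\end{proof}

We call $d_\alpha:=\Tr_\alpha(1_\alpha)\in C(X,\bN)$ the {\em dimension} of $\alpha$. It is additive on direct sums.

\section{Groupoid Duality.}
\label{sec_dual}

\subsection{The spectrum.}

Let $\mT$ have finite statistics. Choose objects $\rho_i$, $i\in I$, of {\em constant} dimensions $d_i\geq1$, such that every object is a subobject of a finite direct sum of products $\rho_w$, with $w$ a word in $I$. Such a family exists, because adding subobjects of $\iota$ to any object makes its dimension constant. We use the notation of (PW).

\begin{defn}
The {\bf spectrum} $\Omega$ of $(\mT,\{\rho_i\})$ is the set of families of linear maps $\omega:(\rho_v,\rho_w)\to(H_v,H_w)$ which preserve identities, composition, adjoints and tensor products, and take $\eps^+$ to the flip.
\end{defn}

Each $\omega$ is contractive, so $\Omega$ is compact Hausdorff for pointwise convergence. The group $K$ acts continuously by $(g\omega)(t):=g_w\omega(t)g_v^*$. Restriction to $(\iota,\iota)$ gives a continuous invariant map $q:\Omega\to X$.

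\begin{lem}
\label{lem_onto}
The map $q$ is surjective.
\end{lem}

\begin{proof}
Fix $x\in X$. Let $\mT_x$ be the quotient of $(\mT,\eps^+)$ by the closed ideal generated by the functions vanishing at $x$. It is a symmetric tensor $C^*$-category with $(\iota,\iota)=\bC$. The trace is bounded and $C(X)$-linear, so it passes to $\mT_x$. Positive elements lift, so the inequality of Lemma \ref{lem_pure}(1) holds in $\mT_x$.

If $a_1,\dots,a_n$ are orthogonal positive elements of norm one in $(\alpha,\alpha)_x$, then
\[
n\leq N\sum_j\Tr_\alpha(a_j)\leq Nd_\alpha(x).
\]
Hence $(\alpha,\alpha)_x$ is finite-dimensional. Using direct sums, so is every space of arrows of $\mT_x$.

Now consider $\Int\mT_x$. If $f\in(\alpha\beta',\beta\alpha')_x$ is an arrow $[\alpha,\alpha']\to[\beta,\beta']$, then its adjoint $f^*$ in $\mT_x$ is an arrow $[\beta,\beta']\to[\alpha,\alpha']$. The trace is $*$-preserving and permutations are unitary. So this involution reverses the composition of $\Int\mT_x$ and preserves its tensor product. It makes the symmetry unitary, and the adjoint of a coevaluation is the corresponding evaluation composed with the symmetry. Thus the conjugate equations hold in the form required by (DR).

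The trace of $f^*\circ f$ in $\Int\mT_x$ is obtained by joining each leg of $f$ to the corresponding leg of $f^*$. It therefore equals $\Tr_{\alpha\beta'}(f^*f)$, computed in $\mT_x$, which is strictly positive for $f\neq0$. After adjoining direct sums, each endomorphism algebra is then a finite-dimensional $*$-algebra with a faithful positive trace, and so is a $C^*$-algebra. Adjoining subobjects, we obtain a $C^*$-category to which (DR) applies.

By composition we get a symmetric tensor functor $F$ from $(\mT,\eps^+)$ to Hilbert spaces, equal on $C(X)$ to evaluation at $x$. Symmetric tensor functors preserve the traces defined by duals, so $\dim F(\rho_i)=d_i$. A choice of unitaries $F(\rho_i)\to H_i$ turns $F$ into a point of $q^{-1}(x)$.
\end{proof}

Let $(H_v,H_w)_\Omega$ denote the space of continuous equivariant maps $\Omega\to(H_v,H_w)$.

\begin{prop}
\label{prop_full}
The maps
\[
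\Gamma:(\rho_v,\rho_w)\to(H_v,H_w)_\Omega,\qquad\Gamma(t)(\omega):=\omega(t),
\]
are isometric and surjective. In particular, $q$ induces a homeomorphism $\Omega/K\simeq X$.
\end{prop}

\begin{proof}
We first show that each $\omega$ takes $\Tr_{\rho_a}$, for any word $a$, to the ordinary partial trace $\tr_a$ over $H_a$. For $t\in(\rho_i\rho_v,\rho_i\rho_w)$, formula (\ref{det}) reads
\[
Q_{d_i}\otimes\Tr_{\rho_i}(t)=\sum_jt_j(Q_{d_i}\otimes1).
\]
The same formula holds in Hilbert spaces for $\omega(t)$ and $\tr_i$. The antisymmetrizer of order $d_i$ on $H_i$ is nonzero, so $\omega(\Tr_{\rho_i}t)=\tr_i\omega(t)$. For longer words we iterate.

If $\Gamma(t)=0$, it follows that $\Tr_{\rho_v}(t^*t)$ vanishes on $q(\Omega)=X$. Then $t=0$ by Lemma \ref{lem_pure}(1). Being a faithful $*$-functor, $\Gamma$ is isometric, and its range is closed.

Consider the functions $\omega\mapsto\tr(m\,\omega(t))$, where $t\in(\rho_a,\rho_b)$ and $m\in(H_b,H_a)$. They separate points and include the constants. They are closed under products and complex conjugation, because $\omega$ preserves $\otimes$ and $*$. By the Stone--Weierstrass theorem, the maps
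\[
h(\omega):=\tr(m\,\omega(t))\,n=\tr_a\big((m\otimes n)(\omega(t)\otimes1_{H_v})\big),\qquad n\in(H_v,H_w),
\]
span a dense subspace of $C(\Omega,(H_v,H_w))$. It suffices to show that their averages lie in the range of $\Gamma$. We have
\[
\int_Kg_w^*h(g\omega)g_v\,dg=\tr_a\big(c\,(\omega(t)\otimes1)\big),\qquad
c:=\int_Kg_{aw}^*(m\otimes n)g_{bv}\,dg .
\]
The operator $c\in(H_{bv},H_{aw})$ is $K$-invariant. By the action of the centre of $K$, it vanishes unless each letter occurs equally often in $bv$ and $aw$. In that case, Schur--Weyl duality for the groups $\bU(d_i)$ shows that $c$ is a linear combination of permutations of factors taking $bv$ to $aw$. Let $\tilde c\in(\rho_{bv},\rho_{aw})$ be the same combination formed with $\eps^+$. Then $\omega(\tilde c)=c$ for all $\omega$, so the average of $h$ is $\Gamma\big(\Tr_{\rho_a}(\tilde c\,(t\otimes1))\big)$.

The last assertion is the case of empty words.
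\end{proof}

We put $k(\omega):=(\omega(\kappa_{\rho_i}))_{i\in I}\in K$. Then $k$ is continuous, $k(\omega)^2=1$ and $k(g\omega)=gk(\omega)g^{-1}$. Since $\kappa$ is natural and multiplicative, $k(\omega)\omega=\omega$. So $k$ is a grading of the compact groupoid $K\ltimes\Omega$, and $\Gamma$ takes the original symmetry $\eps$ to the graded flip.

\subsection{Existence and unicity of the dual.}

\begin{defn}
A {\bf dual} of $\mT$ is a graded compact groupoid $(\mG,k')$ with a full and faithful symmetric tensor functor $\Phi:\mT\to\Rep(\mG,k')$, such that each $\mG_y$ acts faithfully on the family of fibres $\{\Phi(\alpha)_y\}_\alpha$.
\end{defn}

\begin{thm}
\label{thm_dual}
Let $\mT$ be a symmetric tensor $C^*$-category with subobjects and direct sums, and $(\iota,\iota)=C(X)$. Then $\mT$ has a dual if and only if it has finite statistics. In that case:
\begin{enumerate}
\item $(K\ltimes\Omega,k)$ is a dual of $\mT$, with orbit space $X$;
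\item every dual of $\mT$ is Morita equivalent to it, compatibly with the two functors;
\item $\Phi$ is an equivalence if and only if $\mT$ has conjugates.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi:\mT\to\Rep(\mG,k')$ be a full and faithful symmetric tensor functor. The fibrewise partial trace over $\Phi(\alpha)$ pulls back to a positive slice, whose symbol is the action of $k'$. So $\mT$ has finite statistics, and $\Phi$ takes $\kappa$ to the action of $k'$ and $\eps^+$ to the ungraded flip. By the uniqueness in Cor.\ref{cor_tr}, this slice is $\Tr_\alpha$. In particular $\Phi(\alpha)$ has rank $d_\alpha$. From now on, let $\mT$ have finite statistics.

\medskip
1. By Prop.\ref{prop_full}, $\rho_w\mapsto\Omega\times H_w$, $t\mapsto\Gamma(t)$ is a full and faithful symmetric tensor functor. It extends to direct sums and subobjects, hence to $\mT$. The group $K$ acts faithfully on the family $\{H_i\}$.

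\medskip
2. Let $(\mG\rightrightarrows Y,k',\Phi)$ be a dual. Let $Z$ be the space of pairs $(y,u)$, where $y\in Y$ and $u$ is a family of unitaries $u_i:\Phi(\rho_i)_y\to H_i$. As a fibred product of frame bundles, $Z$ is compact Hausdorff. The group $K$ acts freely on it, with quotient $Y$. The groupoid $\mG$ acts by $g(\mathsf sg,u):=(\mathsf rg,ug^{-1})$. This action commutes with $K$, and it is free because an isotropy element acting trivially on all $\Phi(\rho_i)$ acts trivially on all $\Phi(\alpha)$. The map
\[
\pi:Z\to\Omega,\qquad\pi(y,u)(t):=u_w\Phi(t)_yu_v^*,\quad t\in(\rho_v,\rho_w),
\]
is continuous, $K$-equivariant and $\mG$-invariant. Since $\Phi$ identifies $C(X)$ with $C(Y/\mG)$, it induces a bijection $Y/\mG\to\Omega/K$. So $\pi$ is onto.

Suppose $\pi(y,u)=\pi(y',u')$. Then $y,y'$ lie in the same orbit. After acting by $\mG$ we may assume $y'=y$, so that $u'=gu$ with $g\in K$. Through $u$, identify $\mG_y$ with a closed subgroup $L\subseteq K$. By Lemma \ref{lem_ext} and fullness, the operators $\pi(y,u)(t)$ exhaust the $L$-invariants of each $(H_v,H_w)$. They are fixed by $g$, so $g\in L$ by (PW). Thus $(y,u')$ is in the $\mG$-orbit of $(y,u)$.

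Hence $Z/\mG\to\Omega$ is a continuous bijection, and by compactness a homeomorphism. Both gradings act on $Z$ by $u_i\mapsto u_i\Phi(\kappa_{\rho_i})_y$. So $Z$ is a Morita equivalence, and the unitaries $u_w$ identify the pullbacks of $\Phi$ and $\Gamma$ to $Z$.

\medskip
3. Necessity is clear. For sufficiency we may take $\Phi=\Gamma$, by the second point. Every $K$-vector bundle on the compact space $\Omega$ is a summand of $\Omega\times V$ for some finite-dimensional $K$-module $V$ (\cite[Prop.2.4]{Seg}). By (PW), $V$ embeds in a finite sum of modules $\overline{H_v}\otimes H_w$. By uniqueness of conjugates, $\Omega\times\overline{H_v}\simeq\Gamma(\overline{\rho_v})$. Since $\Gamma$ is full and $\mT$ has subobjects, $\Gamma$ is essentially surjective.
\end{proof}

We say that $\mG$ has {\em enough representations} if every nontrivial isotropy element acts nontrivially in some representation.

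\begin{cor}
\label{cor_bij}
The map $(\mG,k)\mapsto\Rep(\mG,k)$ induces a bijection between Morita equivalence classes of graded compact groupoids with enough representations, and equivalence classes of symmetric tensor $C^*$-categories with conjugates, subobjects and direct sums.
\end{cor}

\begin{proof}
Such a groupoid is a dual of $\Rep(\mG,k)$. By the theorem, it remains to see that conjugates imply finite statistics. If $R\in(\iota,\bar\alpha\alpha)$ and $\bar R$ solve the conjugate equations, then $t\mapsto(R^*\otimes1)(1_{\bar\alpha}\otimes t)(R\otimes1)$ is a positive slice. Its symbol is $(R^*\eps(\alpha,\bar\alpha)\otimes1_\alpha)(1_\alpha\otimes R)$. This is the comparison arrow between the two dualities of $\alpha$ and $\bar\alpha$ with evaluations $R^*\eps(\alpha,\bar\alpha)$ and $\bar R^*$, so it is invertible.
\end{proof}

\section{Endomorphisms and $\ud$-spaces.}
\label{sec_end}

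\subsection{The model.}

Let $H:=\bC^d$. A {\em graded compact $\ud$-space} is a nonempty compact Hausdorff $\ud$-space $\Omega$ with a grading $k:\Omega\to\ud$ of $\ud\ltimes\Omega$. We denote by $\wa\Omega$ the category with objects $H^r$, $r\in\bN$, arrows $(H^r,H^s)_\Omega$, and the graded flip as symmetry. Functors between categories with objects labelled by $\bN$ are understood to be strict and to preserve the labels.

\begin{lem}
\label{lem_rec}
The tensor functors $\wa{\Omega'}\to\wa\Omega$ which preserve the ungraded flip are the maps $t\mapsto t\circ f$, where $f:\Omega\to\Omega'$ is continuous and equivariant. The functor determines $f$.
\end{lem}

\begin{proof}
Evaluation is a continuous equivariant map from $\Omega'$ to the spectrum of $\wa{\Omega'}$. It is injective by (PW), and bijective on orbit spaces by Prop.\ref{prop_full}. So it is a homeomorphism. Given a functor $F$, the point $f(\omega)$ is the one corresponding to $t\mapsto F(t)(\omega)$.
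\end{proof}

For $d\geq2$, let $\mO_d$ be the Cuntz algebra generated by $H$, and $\sigma$ its canonical endomorphism. We regard $(H^r,H^s)$ as a subspace of $\mO_d$ of degree $s-r$, so that $t=t\otimes1$ and $\sigma(t)=1\otimes t$. We write $\theta(p)$ for the permutation operators, and $\mO_G$ for the fixed-point algebra of $G\subseteq\ud$. We define
\[
\mO_\Omega:=C(\Omega,\mO_d)^{\ud},
\]
with $\sigma$ acting pointwise. By averaging, the span ${}^0\mO_\Omega$ of the spaces $(H^r,H^s)_\Omega$ is dense in $\mO_\Omega$.

Norms of equivariant maps are constant on orbits, and an equivariant map on one orbit extends to $\Omega$, again by averaging. Hence $\mO_\Omega$ is a continuous bundle over $\Omega/\ud$. Its fibre at the orbit of $\omega$ is $\mO_G$, where $G$ is the stabilizer of $\omega$.

These fibres need not be simple when $G\not\subseteq\sud$. The next lemma takes the place of simplicity. It is a variant of Cuntz's uniqueness argument which uses permutations only.

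\begin{lem}
\label{lem_norm}
Let $d\geq2$, and let $\pi$ be a $*$-homomorphism from ${}^0\mO_\Omega$ to a $C^*$-algebra which is injective on each $(H^r,H^r)_\Omega$. Then $\pi$ is isometric.
\end{lem}

\begin{proof}
Write $b\in{}^0\mO_\Omega$ as $\sum_{|j|\leq n}b_j$, with $b_j\in(H^r,H^{r+j})_\Omega$ and $r\geq n\geq2$. We claim that $\|b_0\|\leq\|\pi(b)\|$.

Let $e_0$ be the projection of $H^{2n+2}$ onto $\Lambda^2H\otimes S^nH\otimes H^n$. For $1\leq j\leq n$, $\sigma^j(e_0)$ is the projection onto $H^j\otimes\Lambda^2H\otimes S^nH\otimes H^{n-j}$. The two ranges meet only in $0$. Indeed, for $j\geq2$ a common vector is both symmetric and antisymmetric in the places $j+1,j+2$. For $j=1$ it is antisymmetric in the places $2,3$ and symmetric in $3,4$, and these two transpositions are conjugate in the group they generate.

By finite dimensionality, $c:=\max_{1\leq j\leq n}\|e_0\sigma^j(e_0)\|<1$. The nonzero projection $e:=e_0^{\otimes M}$ satisfies $\sigma^j(e)=\sigma^j(e_0)^{\otimes M}$, so $\|e\sigma^j(e)\|\leq c^M$ for $1\leq j\leq n$. Now
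\[
\sigma^r(e)\,b\,\sigma^r(e)=b_0\otimes e+\sum_{j\neq0}\sigma^r(e)\sigma^{r+j}(e)\,b_j .
\]
By the $C^*$-identity, $\pi$ is isometric on homogeneous elements. Hence $\|\pi(b)\|\geq\|b_0\|-c^M\sum_{j\neq0}\|b_j\|$, and the claim follows as $M\to\infty$.

The enveloping $C^*$-algebra $B$ of ${}^0\mO_\Omega$ exists, because each $b_j^*b_j$ lies in a $C^*$-algebra $(H^r,H^r)_\Omega$. The degree defines a circle action on $B$, with a faithful mean $m$. By the claim, $\|m(b)\|\leq\|\pi(b)\|$ on $B$. So $\pi(b)=0$ implies $m(b^*b)=0$, and $\pi$ is faithful on $B$. Thus $\|\pi(b)\|$ does not depend on $\pi$, and one admissible $\pi$ is the inclusion in $\mO_\Omega$.
\end{proof}

The following fact goes back to \cite[\S3]{DR87}; we include the short proof.

\begin{lem}
\label{lem_comm}
An element of $\mO_d$ which commutes with all $\theta(p)$ is a scalar.
\end{lem}

\begin{proof}
We may assume that the element $b$ is homogeneous, of degree $j$. If $j=0$, then $\sigma(b)=\lim_r\theta(r,1)b\,\theta(1,r)=b$. So $b$ is central, hence a scalar. If $j\neq0$, then $b^*b$ and $bb^*$ are scalars, both equal to $\|b\|^2$. But the trace of the degree zero part satisfies $\tr(bb^*)=d^{-j}\tr(b^*b)$, so $b=0$.
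\end{proof}

\subsection{The main result.}

We say that $\rho$ has {\em finite statistics} if it does as an object of the completion of $\wa\rho_\eps$ under direct sums and subobjects. This holds whenever there is a completely positive map $\phi$ on $\mA$, or just on $\soro$, such that
\begin{equation}
\label{linv}
\phi(\rho(a)b)=a\phi(b),\qquad\phi\big((\rho^{r+1},\rho^{s+1})_\eps\big)\subseteq(\rho^r,\rho^s)_\eps ,
\end{equation}
and $\phi(\eps(1,1))$ is invertible. The dimension $d_\rho$ is locally constant and nowhere zero. Cutting $\mA$ by finitely many projections of $C(X^\rho)$, we may take it to be constant.

\begin{thm}
\label{thm_main}
Let $\rho$ be a unital endomorphism of $\mA$ with a weak permutation symmetry, and let $d\geq1$. Then $\rho$ has finite statistics and dimension $d$ if and only if there are a graded compact $\ud$-space $(\Omega,k)$ and an isomorphism of symmetric tensor $C^*$-categories
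\[
\mu:\wa\Omega\longrightarrow\wa\rho_\eps .
\]
In this case $\Omega/\ud=X^\rho$, and $(\Omega,k,\mu)$ is unique up to a unique isomorphism. Thus $(\Omega,k)$ is a complete invariant of $\wa\rho_\eps$. Moreover, for $d\geq2$:
\begin{enumerate}
\item $\mu$ extends to an isomorphism $(\mO_\Omega,\sigma)\simeq(\soro,\rho)$. So $\soro$ is a continuous bundle over $X^\rho$ with fibres $\mO_{G^x}$, where $G^x\subseteq\ud$ is the stabilizer of a point above $x$.
\item Every graded compact $\ud$-space arises from some $\rho$, which can be chosen with $\wa\rho_\eps=\wa\rho$.
\item The weakly special endomorphisms of rank $d$ are exactly those with finite statistics and dimension $d$ for which $k=1$ and $G^x\subseteq\sud$ for all $x$. For them, $c_1(\rho)$ is the Chern class of $\mL:=(\Omega\times\Lambda^dH)/\ud$.
\item Let $\rho$ be weakly special of rank $d$, and $\mE\to X^\rho$ a rank $d$ vector bundle. The $C(X^\rho)$-linear dual actions $\wa{\SUE}\to\wa\rho$ taking the flip to $\eps$ are in bijection with the unitary isomorphisms $\Lambda^d\mE\to\mL$. In particular, they exist if and only if $c_1(\mE)=c_1(\rho)$.
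\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho$ have finite statistics and dimension $d$. By Prop.\ref{prop_fs}, the completion of $\wa\rho_\eps$ has finite statistics. We apply Prop.\ref{prop_full} to the family $\{\rho\}$ and put $\mu:=\Gamma^{-1}$. The converse is the first paragraph of the proof of Thm.\ref{thm_dual}.

An isomorphism $\wa{\Omega'}\to\wa\Omega$ of symmetric tensor $C^*$-categories preserves $\kappa$. So it takes $k'$ to $k$ and preserves the ungraded flip. Uniqueness now follows from Lemma \ref{lem_rec}.

\medskip
1. We have $\mu(t\otimes1)=\mu(t)$ and $\mu(1\otimes t)=\rho(\mu(t))$ in $\mA$, and ${}^0\mO_\Omega$ is the direct sum of its homogeneous parts. So $\mu$ defines a $*$-homomorphism ${}^0\mO_\Omega\to\soro$ with dense range, which intertwines $\sigma$ and $\rho$. It is isometric by Lemma \ref{lem_norm}.

\medskip
2. Take $\mA:=\mO_\Omega$ and $\rho:=\sigma$, and let $\eps(p)$ be the graded permutation operators. Then $(H^r,H^s)_\Omega\subseteq(\rho^r,\rho^s)_\eps$. Conversely, let $t\in(\rho^r,\rho^s)$. For $\omega\in\Omega$, $\xi\in H^s$ and $\eta\in H^r$, the element $\xi^*t(\omega)\eta$ commutes with all $\theta(p)$, since these belong to $\mA$ as constant maps. By Lemma \ref{lem_comm} it is a scalar. Hence $t\in(H^r,H^s)_\Omega$.

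\medskip
3. Let $\rho$ be weakly special. Choose generators $R_l$ of $\mR$ with $\sum_lR_lR_l^*=P_d$ and $\sum_lR_l^*R_l=1$. As in \cite[Lemma 4.9]{V1}, put $\phi(a):=\sum_lR_l^*\rho^{d-1}(a)R_l$. This map is completely positive and satisfies (\ref{linv}). We have
\[
\rho(R_l)=\eps(d-1,1)\,\rho^{d-1}(\eps(1,1))\,R_l,\qquad R_l^*\eps(d-1,1)=(-1)^{d-1}R_l^*,
\]
so (\ref{scp}) gives $\phi(\eps(1,1))=d^{-1}$. Thus $d\phi$ is a positive slice with symbol $1$. It follows that $\rho$ has finite statistics, dimension $d$, and $k=1$.

The $R_l$ correspond to equivariant maps $\Omega\to\Lambda^dH$ without common zeros. So the determinant is trivial on every stabilizer. Any $S\in(\iota,\rho^d)_\eps$ with $S=P_dS$ equals $\sum_lR_l(R_l^*S)\in\mR$. Hence $\mR$ consists of all the equivariant maps $\Omega\to\Lambda^dH$, that is, of the sections of $\mL$.

Conversely, let $k=1$ and let all stabilizers lie in $\sud$. By Lemma \ref{lem_ext}, the equivariant maps $\Omega\to\Lambda^dH$ have no common zero. So $\mL$ is a line bundle, and these maps form its module $\mR$ of sections. The relations (\ref{scp}) hold because they hold for $\Lambda^dH\subset\mO_d$ (\cite[\S2]{DR87}).

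\medskip
4. Let $\mathrm{Fr}\,\mE$ be the $\ud$-space of unitaries $\mE_x\to H$, $x\in X^\rho$. The category of tensor powers of $\mE$ is $\wa{\mathrm{Fr}\,\mE}$. Since $\sud$ is connected, each special unitary of a fibre extends to an element of the group $\SUE$ of special unitaries of $\mE$. So the subcategory $\wa{\SUE}$ of invariant arrows is $\wa{\Omega_\mE}$, where $\Omega_\mE:=\mathrm{Fr}\,\mE/\sud$ is the space of unitaries $\Lambda^d\mE_x\to\Lambda^dH$.

A dual action is an injective tensor functor, and if it takes the flip to $\eps$ then its range lies in $\wa\rho_\eps$. By Lemma \ref{lem_rec}, the dual actions in question correspond to the equivariant maps $\Omega\to\Omega_\mE$ over $X^\rho$. Injectivity is automatic, as such maps are onto. Such a map is a continuous equivariant family of unitaries $\Lambda^d\mE_{q(\omega)}\to\Lambda^dH$, which is the same as a unitary isomorphism $\Lambda^d\mE\to\mL$.
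\end{proof}

Points 1, 3 and 4 contain \cite[Thm.5.1]{V1}. The next examples show that finite statistics is strictly weaker than Def.\ref{def_ws}, and that it cannot be replaced by a condition on the permutation symmetry alone.

\begin{ex}
Let $\Omega$ be the closed unit ball of $\bC^d$, with $k=1$. Then $X^\rho=[0,1]$, $G^0=\ud$, and $G^x=\bU(d-1)$ for $x>0$. The endomorphism is not weakly special, and its category is not locally trivial.
\end{ex}

\begin{ex}
The product state given by a unit vector of $H$ takes the value $1$ on all $\theta(p)$. So it restricts to a $\sigma$-invariant character $\chi$ of $\mO_\ud$. Put
\[
\mA:=\{(a,b)\in\mO_\ud\oplus\mO_\ud:\chi(a)=\chi(b)\},\qquad\rho:=\sigma\oplus\sigma,\qquad\eps:=\theta\oplus\theta .
\]
The representation $\eps$ of $C^*(\bP_\infty)$ has the same kernel as $\theta$, and $X^\rho$ is a point by Lemma \ref{lem_comm}. The nonzero symmetry intertwiners $(P_2,0)$ and $(0,P_2)$ have zero tensor product. This cannot happen in $\wa\Omega$ when $\Omega$ is a single orbit.
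\end{ex}

\subsection{Final Remarks.}

We compare the above duality with the search for a dual group bundle. Let $\rho$ have finite statistics, dimension $d$, and $k=1$. An {\em embedding} is a $C(X^\rho)$-linear symmetric tensor functor from $\wa\rho_\eps$ to the tensor powers of a rank $d$ bundle $\mE\to X^\rho$. Any description of $\wa\rho_\eps$ as the dual of a group or group bundle acting on $\mE$, as in \cite{V1,V4}, is an embedding.

By Lemma \ref{lem_rec}, embeddings are the equivariant maps $\mathrm{Fr}\,\mE\to\Omega$ over $X^\rho$. For trivial $\mE$ they are the sections of $q:\Omega\to X^\rho$, in agreement with the criterion of \cite{V4}. The same applies to the restriction of $\wa\rho_\eps$ to a closed set $W$, whose $\ud$-space is $q^{-1}(W)$. The categories studied in \cite{V3} are locally trivial, so they always have local embeddings. In general even these may fail to exist.

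\begin{prop}
\label{prop_poly}
Let $X$ be a compact polyhedron. If $\dim X\leq1$, then every $\rho$ as above with $X^\rho=X$ has an embedding. If $\dim X\geq2$, there is a weakly special $\rho$ of rank $2$, with $X^\rho=X$ and $c_1(\rho)=0$, which has no embedding over any closed neighbourhood of a certain point.
\end{prop}

\begin{proof}
Let $X$ be a graph, and choose a point of $\Omega$ above each vertex. Paths in the orbit space of a compact Lie group action can be lifted (\cite[Thm.II.6.2]{Bre}), so each edge has a lift. Multiplying it by a path in the connected group $\ud$, we give it the chosen endpoints. This defines a section of $q$.

If $\dim X\geq2$, embed the closed unit disc $D\subset\bC$ in $X$, and extend its coordinate to a continuous map $f:X\to\bC$. Let
\[
\Omega:=\{(g,x,z)\in\bU(2)\times X\times\bC:z^2=f(x)\}\,\big/\,(g,x,z)\sim(-g,x,-z),
\]
with $\bU(2)$ acting on $g$ from the left and $k=1$. The orbit space is $X$, and the stabilizers lie in $\{\pm1\}$. The map $[g,x,z]\mapsto\det g$ trivializes $\mL$. By Thm.\ref{thm_main}, $\Omega$ comes from a weakly special $\rho$ with $c_1(\rho)=0$.

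An embedding near $0\in D$ would give a section $s$ of $q$ over a small disc $D'\subseteq D$ centred at $0$. The composite $D'\to\Omega\to\bU(2)/\{\pm1\}$ lifts to a continuous map $g:D'\to\bU(2)$. Then $s(x)=[g(x),x,z(x)]$ for a unique function $z$. It is continuous, because $[g,x,z]\mapsto zg$ is continuous on $\Omega$. So $z$ is a continuous square root on $D'$, which is impossible.
\end{proof}

\end{document}
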